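\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Mss}{\mathcal{M}_H(e)^{\mu\text{-}ss}}
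\newcommand{\git}{/\!/}
\numberwithin{equation}{section}

\begin{document}

\title{A note on the image of Maruyama's contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout this note, $X$ is a smooth projective rational surface over an algebraically closed field $k$, and $H$ is an ample divisor. Except in the last section we suppose that $(K_X,H)<0$. Fix a $\mu$-stable exceptional bundle $E_0$, of class $e_0\in K(X)$, and a class $e$ of positive rank with the same slope as $E_0$. Put $n:=-\chi(e_0,e)$ and $\hat e:=e+ne_0$. For a semi-stable sheaf $E$ of class $e$ with $\Hom(E_0,E)=0$, the middle term of the universal extension
\begin{equation}
0\to E\to \widehat E\to \Ext^1(E_0,E)\otimes E_0\to 0
\end{equation}
is $E_0$-twisted semi-stable. The construction extends to all semi-stable sheaves and gives a morphism of moduli spaces
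$\phi:\overline M_H(e)\to\overline M_H^{E_0}(\hat e)$.
For $E_0=\cO_X$ it is due to Maruyama \cite{Ma}, who used its image to put an algebraic structure on the Uhlenbeck compactification. The general case is due to Yoshioka \cite[Thm.~3.8]{Y}.

Yoshioka also proved that $\im\phi$ is normal and equal to the Brill--Noether locus $\{\dim\Hom(F,E_0)\ge n\}$, in partial answer to a question of Maruyama \cite[Thm.~4.5]{Y}. He assumes that $k=\mathbb C$, that $e=re_0-a[\mathbb C_x]$ has rank at least $2$, and that $H$ lies on no wall for $\hat e$. The last assumption already excludes the anticanonical polarization of $\mathbb P^1\times\mathbb P^1$ when $c_1=0$ and $c_2\ge2$. On arbitrary complex surfaces, algebraic models of the Uhlenbeck compactification were constructed by Li \cite{Li} and by Tajakka \cite{Ta}, who lists their local geometry as an open question.

Here we remove all three assumptions. For every $H$ with $(K_X,H)<0$, every $e$ as above with $\overline M_H(e)\neq\emptyset$, and in every characteristic, we prove that $\im\phi$ is the Brill--Noether locus, and that it is irreducible and normal (Theorem \ref{thm:main}). We also determine its complete local rings. For $\rk e\geq2$ we deduce that $\im\phi$ is Cohen--Macaulay, that it has rational singularities in characteristic $0$, and that it is strongly $F$-regular in every characteristic $p>0$. The remaining condition on $H$ is sharp: in section \ref{sect:zero} we give an example with $(K_X,H)=0$ and $E_0=\cO_X$ in which $\phi$ is defined and its image is not normal.

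The equality with the Brill--Noether locus rests on the irreducibility of the stack of $\mu$-semi-stable sheaves. Walter \cite{Wa} proved such irreducibility when $(K_X+f,H)<0$ for the fibre $f$ of a ruling. In section \ref{sect:irr} we prove it whenever $(K_X,H)<0$.

For the singularities we use a quiver model in place of the dimension estimates of \cite{Y}. In characteristic $0$ such models are familiar and are obtained from Luna's slice theorem (cf.\ \cite{AL}, \cite{To}). That theorem is not available in characteristic $p$, nor does restriction to a closed subscheme have to be surjective on invariants. We use instead a comparison of completed algebras and the theory of good filtrations. Strong $F$-regularity comes from Hashimoto's method \cite{H1}, \cite{H2}, together with an explicit Frobenius splitting of the ADHM space which is suitably equivariant for the framing group (section \ref{sect:adhm}). Frobenius splittings of related spaces were constructed by Webster \cite{We} and Peng \cite{P}.

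\section{Preliminaries}

\subsection{Twisted stability}

We write $\deg_{E_0}(E):=(c_1(E_0^\vee\otimes E),H)$ and $\hom:=\dim\Hom$. Recall that $E_0$-twisted (semi-)stability is Gieseker (semi-)stability with the Hilbert polynomial replaced by $\chi(E_0,E(mH))$. The stack of $E_0$-twisted semi-stable sheaves of a given class has the form $[R/GL_N]$, and the moduli scheme $\overline M_H^{E_0}$ is a good quotient $R\git GL_N$. The closed orbits are those of poly-stable sheaves. See \cite{MW} for characteristic $0$. In general one applies the construction of Simpson and Langer \cite{S}, \cite{La} to the $\mathcal{E}nd(E_0^\vee)$-modules $E_0^\vee\otimes E$.

If $E$ and $E'$ are $\mu$-semi-stable of the same slope, then $(K_X,H)<0$ and Serre duality give
\begin{equation}\label{eq:ext2}
\Ext^2(E,E')=0.
\end{equation}
So the stack $\Mss$ of $\mu$-semi-stable sheaves of class $e$ is smooth of dimension $-\chi(e,e)$.

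\subsection{The contraction map}

We restate the results of \cite[sect.~3]{Y} in the language of tilted hearts (cf.\ \cite[sect.~2]{Ta}), with proofs valid in any characteristic.

Let $\cP\subset D^b(X)$ consist of the complexes $E$ such that $H^0(E)$ is zero or $\mu$-semi-stable with $\deg_{E_0}=0$, $H^1(E)$ has finite length, and the other cohomology sheaves vanish. Tilting $\mathrm{Coh}(X)$ at the slope of $E_0$ gives a heart, placed in degrees $0$ and $1$, on which $\deg_{E_0}\le0$. Then $\cP$ is its Serre subcategory $\{\deg_{E_0}=0\}$. In particular $\cP$ is abelian.

\begin{lem}\label{lem:P}
$\cP$ has finite length. Its simple objects are the $\mu$-stable bundles with $\deg_{E_0}=0$ and the complexes $k_x[-1]$, $x\in X$. For simple objects $L,L'$ we have $\Ext^2(L,L')=0$, unless $L=L'=k_x[-1]$.
\end{lem}

\begin{proof}
An object $E$ is an extension of $H^1(E)[-1]$ by $H^0(E)$, and $H^0(E)$ is filtered by $\mu$-stable sheaves. A $\mu$-stable sheaf $E'$ is an extension in $\cP$ of $E'^{\vee\vee}$ by $(E'^{\vee\vee}/E')[-1]$. Thus every object is filtered by objects of the list. A non-zero morphism between two of these is an isomorphism, so they are simple. The last claim follows from \eqref{eq:ext2} and from $\Ext^1(L,k_x)=\Ext^3(k_x,L)=0$ for a bundle $L$.
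\end{proof}

In particular $\Ext^i(E_0,-)$ vanishes on $\cP$ for $i\neq0,1$. Put
\[
\cC:=\{F\in\cP\mid \RHom(E_0,F)=0\}.
\]
Let $\widehat E$ be the cone of $\RHom(E_0,E)\otimes E_0\to E$. This is the integral transform whose kernel is the cone of $E_0^\vee\boxtimes E_0\to\cO_\Delta$.

\begin{lem}\label{lem:C}
\begin{enumerate}
\item $\cC$ is the category of $E_0$-twisted semi-stable sheaves $F$ with $\deg_{E_0}(F)=\chi(E_0,F)=0$.
\item $E\mapsto\widehat E$ is an exact functor $\cP\to\cC$, and there is an exact sequence in $\cP$
\begin{equation}\label{eq:hat}
0\to\Hom(E_0,E)\otimes E_0\to E\to\widehat E\to\Ext^1(E_0,E)\otimes E_0\to0.
\end{equation}
\item $L\mapsto\widehat L$ is a bijection from the simple objects of $\cP$ other than $E_0$ to the $E_0$-twisted stable sheaves in $\cC$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The functor $\Ext^1(E_0,-)$ is right exact on $\cP$ and does not kill $k_x[-1]$. So $F\in\cC$ has no quotient $k_x[-1]$, and is therefore a sheaf. A subsheaf $F'$ with $\deg_{E_0}(F')=0$ has $\chi(E_0,F')=-\dim\Ext^1(E_0,F')\le0$, so $F$ is twisted semi-stable. Conversely, a twisted semi-stable sheaf $F$ with these invariants has $\Hom(E_0,F)=0$, because $\chi(E_0,E_0)>0$. Hence $F\in\cC$.

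(2) The evaluation map is injective in $\cP$, since $E_0$ is simple. The long exact sequence for the tilted heart then gives $\widehat E\in\cP$ and \eqref{eq:hat}. As $E_0$ is exceptional, $\widehat E\in\cC$. The functor is exact because it preserves triangles.

(3) A non-zero object of $\cC$ has at least one composition factor other than $E_0$, and $\widehat L$ has exactly one, namely $L$. So the $\widehat L$ are stable and pairwise distinct. By (2), every $F=\widehat F\in\cC$ is filtered by them.
\end{proof}

Since every $\widehat E$ is a sheaf, the transform preserves flat families. We obtain a morphism $\Mss\to\overline M_H^{E_0}(\hat e)$, which induces $\phi$.

\begin{defn}
The Brill--Noether locus $N(e)\subset\overline M_H^{E_0}(\hat e)$ is the image of the closed substack $\{F\mid\hom(F,E_0)\ge n\}$. It is closed, and we give it the reduced structure.
\end{defn}

\begin{lem}\label{lem:points}
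$L\mapsto\widehat L$ is a bijection from the semi-simple objects of $\cP$ of class $e$ to the points of $N(e)$. The image of $\Mss$ is $N(e)$.
\end{lem}

\begin{proof}
Let $m(F)$ be the multiplicity of $E_0$ as a composition factor of $F$. For $F\in\cC$ we have $\hom(F,E_0)\le m(F)$. If $F$ is poly-stable, equality holds by Lemma \ref{lem:C}(3) and \eqref{eq:hat}. So $N(e)=\{m(F)\ge n\}$. For $L$ of class $e$ we have $m(\widehat L)=m(L)+n$. The inverse bijection sends $F=\bigoplus\widehat{L_i}$ to $E_0^{\oplus(m(F)-n)}\oplus\bigoplus L_i$.

A semi-simple object of class $e$ has the form $E\oplus\bigoplus_x k_x[-1]^{\oplus l_x}$, where $E\neq0$ is a $\mu$-poly-stable bundle. A subsheaf of $E$ of colength $l_x$ at each $x$ has the same composition factors. So the second claim follows from Lemma \ref{lem:C}(2).
\end{proof}

\subsection{Good filtrations and strong $F$-regularity}

Let $G$ be a connected reductive group. We call a $G$-module \emph{good} if it has a good filtration; in characteristic $0$ every module is good. A good module has $H^1(G,-)=0$. Tensor products of good modules are good, and so are cokernels of injections between good modules \cite[II.4]{J}. The coordinate ring of the space of representations of a quiver on vector spaces $V_i$ is good for $\prod GL(V_i)$, hence also for $\prod SL(V_i)$. Its $\prod GL(V_i)$-invariants are generated by the coefficients of the characteristic polynomials of oriented cycles \cite{D}.

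Resolutions are used in a way similar to the next lemma in \cite{Z}.

\begin{lem}\label{lem:bar}
Let $C\to P$ be a flat equivariant homomorphism of finitely generated connected graded commutative $G$-algebras, and let $M$ be a finite dimensional $G$-module. If $M\otimes P\otimes C_+^{\otimes a}$ is good for all $a\ge1$, then $M\otimes C_+P$ is good.
\end{lem}

\begin{proof}
By flatness, the bar complex $\cdots\to P\otimes C_+^{\otimes2}\to P\otimes C_+\to C_+P\to0$ is exact. It is bounded in each degree. Tensor it with $M$ and take cokernels successively from the left.
\end{proof}

In the rest of this subsection $\operatorname{char}k=p>0$, and $q$ denotes a power of $p$. A finitely generated domain $R$ is \emph{strongly $F$-regular} if for every $c\ne0$ there are $q$ and an $R^q$-linear map $R\to R^q$ sending $c$ to $1$. It is enough to check this for one $c$ such that $R_c$ is regular. The property is local, passes to direct summands, and implies that $R$ is normal and Cohen--Macaulay \cite[sect.~3]{HH}. The test with a single $c$ shows that it is preserved by tensor products over $k$ and can be read off from the complete local rings.

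Let $G$ be a product of special linear groups. Let $\St_q$ be the Steinberg module, of highest weight $(q-1)\rho$, and put $\St:=\St_p$. We use the following facts \cite[II.3.17--3.19, II.4]{J}.
\begin{itemize}
\item $\St_{p^s}=\St\otimes\St^{(1)}\otimes\dots\otimes\St^{(s-1)}$. It is self-dual, and simple over the $s$-th Frobenius kernel.
\item If $M$ is good, then $\Ext^1_G(\St_q,M)=0$ and $\St\otimes M^{(1)}$ is good.
\item If $\dim M<\infty$, then $\St_q\otimes M$ is good for $q\gg0$, by the tensor identity and Kempf vanishing.
\end{itemize}
Following \cite{H2}, we call a $G$-domain $R$ \emph{$G$-$F$-pure} if the inclusion $\St\otimes R^p\subset\St\otimes R$ has a $(G,R^p)$-linear retraction. This holds if there are a $(G,R^p)$-linear map $\tau:R\to R^p$ and an element
\begin{equation}\label{eq:eta}
\eta\in(\End(\St)\otimes R)^G\quad\text{with}\quad(1\otimes\tau)(\eta)=\mathrm{id}\otimes1.
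\end{equation}
Indeed, $v\otimes a\mapsto(1\otimes\tau)(\eta(v)a)$ is then a retraction. The next two lemmas are variants of results of Hashimoto \cite{H1}, \cite{H2}.

\begin{lem}\label{lem:pure}
\begin{enumerate}
\item A polynomial ring with a linear action of $G$ is $G$-$F$-pure if it is good.
\item A tensor product of $G$-$F$-pure domains is $G$-$F$-pure.
\item Let $G=\prod SL(V_i)$ and $W=\bigoplus V_i^{\oplus r_i}$ with $r_i>0$. Then an $SL(W)$-$F$-pure domain is $G$-$F$-pure.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $P=k[x_1,\dots,x_N]$. The Cartier operator and the invariant form $dx_1\wedge\dots\wedge dx_N$ give a $(G,P^p)$-linear map $\tau:P\to P^p$. In degree $N(p-1)$ it maps onto $k$, and its kernel $K$ is the part of that degree of the ideal $(x_1^p,\dots,x_N^p)$. By Lemma \ref{lem:bar} with $C=P^p$, the module $\St\otimes K$ is good. So $\Ext^1_G(\St,\St\otimes K)=0$, and $\eta$ exists.

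(2) Apply the retractions one after the other.

(3) Consider the $G$-modules $M$ for which $M\otimes R^p\subset M\otimes R$ splits. This class is closed under direct summands and under tensoring with any module. The restriction of the Steinberg module of $SL(W)$ to $\prod SL(V_i)^{r_i}$ has the Steinberg module of that group as a summand \cite[II.2.11]{J}. So our class contains $\bigotimes_i\St_{SL(V_i)}^{\otimes r_i}$, and hence $\St^{\otimes m}$ for some odd $m$. Finally, $\St$ is a summand of $\St\otimes\St^\vee\otimes\St=\St^{\otimes3}$, and therefore of $\St^{\otimes m}$.
\end{proof}

\begin{lem}\label{lem:inv}
If $R$ is strongly $F$-regular and $G$-$F$-pure, then $R^G$ is strongly $F$-regular.
\end{lem}

\begin{proof}
Let $0\ne c\in R^G$. Choose $\psi\in\Hom_{R^{q_0}}(R,R^{q_0})$ with $\psi(c)=1$, and let $M$ be the finite dimensional $G$-module generated by $\psi$. Evaluation at $c$ is a surjection of $G$-modules $M\to k$. For $q\gg q_0$ it splits after tensoring with $\St_q$. This gives a $(G,R^{q_0})$-linear map $\St_q\otimes R\to\St_q\otimes R^{q_0}$ with $v\otimes c\mapsto v\otimes1$.

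For $p^a<q$ the module $\St^{(a)}$ is a tensor factor of $\St_q$, so $G$-$F$-purity gives a retraction $\St_q\otimes R^{p^a}\to\St_q\otimes R^{p^{a+1}}$. Composing, we get a $(G,R^q)$-linear map $\sigma:\St_q\otimes R\to\St_q\otimes R^q$ with $\sigma(v\otimes c)=v\otimes1$. Write $q=p^s$. The $s$-th Frobenius kernel acts trivially on $R^q$ and irreducibly on $\St_q$. So for $b\in R^G$ we have $\sigma(v\otimes b)=v\otimes\psi'(b)$ with $\psi'(b)\in(R^q)^G=(R^G)^q$. The map $\psi'$ is $(R^G)^q$-linear, and $\psi'(c)=1$.
\end{proof}

\section{Irreducibility of the moduli stack}\label{sect:irr}

The bundle $E_0$ plays no role in this section. We apply the Chern class argument of Mukai, Ellingsrud--Str\o mme \cite{ES} and Kaledin--Lehn--Sorger \cite{KLS} to a moduli space of pairs.

\begin{prop}\label{prop:irr}
For every $e\in K(X)$ of positive rank, $\Mss$ is irreducible or empty.
\end{prop}

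\begin{proof}
The stack is smooth, so it suffices to prove that it is connected. Write $E\sim E'$ if two $\mu$-semi-stable sheaves lie in the same component of their moduli stack. This relation is compatible with direct sums of sheaves of the same slope, and an extension of such sheaves is equivalent to the split one. We use induction on the rank.

Let $E,E'$ be general members of two components. Let $F\subset E$ and $F'\subset E'$ be the first terms of the Harder--Narasimhan filtrations for Gieseker stability, with reduced Hilbert polynomials $p_F,p_{F'}$. We may assume that $(p_F,\rk F)\ge(p_{F'},\rk F')$ lexicographically. If $p_{F'}<p_F$, we replace $F'$ by $0$. Put $G:=E/F$ and $G':=E'/F'$. For every semi-stable sheaf $\tilde F$ of class $[F]$ we have $\Hom(\tilde F,G)=\Hom(\tilde F,G')=0$.

Since $E$ is general, the subsheaf $F$ extends to every deformation of $E$ \cite[Thm.~2.3.2]{HL}. So $\Ext^1(E,E)\to\Ext^1(F,G)$ is zero. This map is surjective by \eqref{eq:ext2}. Hence $\chi(F,G)=0$, and
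\begin{equation}\label{eq:orth}
\RHom(\tilde F,G)=0\quad\text{for all }\tilde F.
\end{equation}

Take $m\gg0$, $N:=\chi(F(mH))$ and $P:=\cO_X(-mH)^{\oplus N}$. The pairs $(\tilde F,s:P\to\tilde F)$ form a smooth stack $[(R\times V^{\oplus N})/GL(V)]$ of dimension
\[
D:=\chi(P,F)-\chi(F,F),
\]
where $\dim V=N$ and $R$ is the usual open subscheme of a Quot scheme. We take the GIT quotient for the determinant character, relative to $\overline M_H([F])$. One-parameter subgroups with a limit in $R$ correspond to filtrations of $\tilde F$ by subsheaves with reduced Hilbert polynomial $p_F$. By the Hilbert--Mumford criterion, stability and semi-stability of a pair therefore both mean that $\im s$ lies in no proper subsheaf of this kind. Such pairs have trivial automorphism group schemes, so the quotient is a smooth fine moduli space. It is projective over $\overline M_H([F])$, because the scalars act trivially on $R$ and with weight one on $V$.

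Fix a surjection $s_0:P\to F$, and let $Y$ be the component of the quotient containing $(F,s_0)$. Let $\mathcal K\to P\boxtimes\cO_Y\to\mathcal F$ be the triangle of the universal pair, and let $\pi:X\times Y\to Y$ be the projection. For $F''\in\{F,F'\}$ put
\[
\cW(F''):=\mathbf R\pi_*\mathbf R\mathcal{H}om(\mathcal K,F''\boxtimes\cO_Y).
\]
At each point of $Y$, the map $\Hom(\tilde F,F'')\to\Hom(P,F'')$ is injective by the stability of the pair. Together with \eqref{eq:ext2}, this shows that $\cW(F'')$ is a vector bundle of rank $\chi(P,F'')-\chi(F,F'')$. A homomorphism $P\to F''$ defines a section of it, which vanishes at $(\tilde F,s)$ exactly when the homomorphism factors through $s$. In particular $\cW(F)$ has rank $D$, and the section given by $s_0$ vanishes only at $(F,s_0)$. Thus $c_D(\cW(F))\ne0$.

The spaces $\Ext^1(\tilde F,G')$ form a vector bundle $\mathcal V$ on $Y$. From \eqref{eq:orth} and $[F]+[G]=[F']+[G']$ we get, in $K(Y)$,
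\[
[\cW(F)]=[\cW(F')]+[\mathcal V]+\delta[\cO_Y],\qquad\delta:=\chi(P,F)-\chi(P,F')\ge0.
\]
As the top Chern class is not zero, we have $\delta=0$, and every section of $\cW(F')$ has a zero. So $F'$ has the Hilbert polynomial of $F$, and a surjection $P\to F'$ factors through some $(\tilde F,s)\in Y$. It follows that $F'\cong\tilde F\sim F$. Then $[G]=[G']$, and $G\sim G'$ by induction. Therefore $E\sim F\oplus G\sim F'\oplus G'\sim E'$.
\end{proof}

\section{The space of ADHM data}\label{sect:adhm}

\subsection{Normality}

Let $V,W$ be vector spaces of dimensions $l\ge1$ and $r\ge2$. Let
\[
Z=Z(V,W)\subset\End(V)^{\oplus2}\oplus\Hom(W,V)\oplus\Hom(V,W)
\]
be the zero scheme of $\mu(B_1,B_2,I,J):=[B_1,B_2]+IJ$. Put $U=U(V,W):=Z\git GL(V)$. In characteristic $0$ the results of this subsection are well known (cf.\ \cite{N}, \cite{CB}).

\begin{lem}\label{lem:Z}
$Z$ is an irreducible normal complete intersection of codimension $l^2$. In particular $\mu$ is flat and $U$ is normal.
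\end{lem}

\begin{proof}
Fix $B_1$, and let $\mathfrak z\subset\End(V)$ be its centralizer. The equation $\mu=0$ can be solved for $B_2$ if and only if $(I,J)$ lies in
\[
Y(B_1):=\{(I,J)\mid\tr(J\xi I)=0\text{ for all }\xi\in\mathfrak z\},
\]
and then the solutions form a coset of $\mathfrak z$. So the part of $Z$ over the conjugacy class of $B_1$ has dimension $l^2+\dim Y(B_1)$, and it is irreducible if $Y(B_1)$ is.

If $B_1$ is a single Jordan block of size $m$, then $Y(B_1)$ is
\[
Y_m:=\Bigl\{(I,J)\in(k[t]/t^m)^{2r}\Bigm|\sum_{\alpha=1}^rI_\alpha J_\alpha=0\Bigr\}.
\]
The locus where $I$ has $t$-adic order $o$ has dimension $(2r-1)m-(r-1)o$, and it is irreducible for $o=0$. Since $Y_m$ is defined by $m$ equations, it is irreducible of dimension $(2r-1)m$. In general $Y(B_1)$ is contained in the product of the $Y_m$ over the Jordan blocks, with equality if $B_1$ is cyclic. Otherwise some non-zero $\xi\in\mathfrak z$ maps one block to another, and the inclusion is strict.

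Let $\pi:Z\to\mathbb A^l$ be given by the characteristic polynomial of $B_1$. A fibre of $\pi$ is defined by $l^2+l$ equations. It lies over finitely many conjugacy classes, exactly one of which is cyclic. Hence it is irreducible of dimension $l^2+(2r-1)l$, and $Z$ is a complete intersection.

The cokernel of $d\mu$ is dual to the space of those $\xi$ which commute with $B_1,B_2$ and satisfy $\xi I=0$, $J\xi=0$. It vanishes when $\im I$ contains a cyclic vector for $B_1$. So every fibre of $\pi$ meets the smooth locus of $Z$. If $B_1$ has distinct eigenvalues, then at a singular point we have $I=J=0$ in one of the factors $Y_1$. This is a condition of codimension $2r-1$. Thus $Z$ is regular in codimension one, hence normal. Being a cone, it is connected, and so irreducible.
\end{proof}

A point of $Z$ is \emph{regular} if no proper $(B_1,B_2)$-invariant subspace contains $\im I$, and no non-zero one is contained in $\ker J$. A closed orbit is the direct sum of a regular datum and of one-dimensional data with $I=J=0$. The regular points form a principal $GL(V)$-bundle over a smooth open set $U^\circ\subset U$ of dimension $2rl$. The complement of $U^\circ$ has dimension at most $2r(l-1)+2\le2rl-2$. Hence $\Gamma(U^\circ,\cO)=k[U]$.

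The form $\lambda:=\tr(B_2\,dB_1)+\tr(J\,dI)$ is invariant under $GL(V)\times GL(W)$, and its contraction with $\xi\in\End(V)$ is $\tr(\xi\mu)$. So it descends to $U^\circ$, where $d\lambda$ is non-degenerate by symplectic reduction. The Pfaffian $\Omega$ of $d\lambda$ is a nowhere vanishing $GL(W)$-invariant form of top degree on $U^\circ$.

In characteristic $0$, the moduli space of stable data \cite{N} is in the same way a resolution of $U$ with trivial canonical bundle. By Grauert--Riemenschneider vanishing, $U$ then has rational singularities.

\subsection{A Frobenius splitting}

\begin{prop}\label{prop:split}
If $\operatorname{char}k=p>0$, then $k[U]$ is strongly $F$-regular and $SL(W)$-$F$-pure.
\end{prop}

Choose a basis of $W$, so that $IJ=\sum_{\alpha=1}^rI_\alpha J_\alpha$, and put
\[
\Theta_\nu:=B_1B_2+\sum_{\alpha\le\nu}I_\alpha J_\alpha,\qquad\delta_\nu:=\det\Theta_\nu\qquad(0\le\nu\le r).
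\]
Then $\Theta_r=B_2B_1$ on $Z$. The eigenvalues of the $\Theta_\nu$ form the integrable system which $U$ carries as a bow variety or Coulomb branch \cite{NT}. The idea of splitting a Coulomb branch by means of its toric coordinates is taken from \cite{We}.

Let $c\in k[U]$ be the resultant of the characteristic polynomials of $\Theta_0$ and $\Theta_1$. At a non-regular point, $\Theta_0$ and $\Theta_1$ induce the same operator on a non-zero subspace or quotient of $V$. Hence $\{c\neq0\}\subset U^\circ$.

Let $U'$ be the variety of $(w_{\nu,a},y_{\nu,a})$, $1\le\nu\le r$, $1\le a\le l$, where the $w_{\nu,a}$ are pairwise distinct and the $y_{\nu,a}$ are non-zero. Put $w_{0,a}:=w_{r,a}$.

\begin{lem}\label{lem:chart}
There is an \'etale morphism $U'\to U^\circ$ under which $\Theta_\nu$ has the eigenvalues $w_{\nu,1},\dots,w_{\nu,l}$, and $\Omega$ pulls back to $\pm\bigwedge_{\nu,a}(dw_{\nu,a}\wedge d\log y_{\nu,a})$.
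\end{lem}

\begin{proof}
The Cauchy matrix $C_\nu:=\bigl(1/(w_{\nu,b}-w_{\nu-1,a})\bigr)_{a,b}$ is invertible. Put
\[
D_\nu:=\diag(w_\nu),\quad h_\nu:=C_\nu\diag(y_\nu),\quad g_\nu:=h_1\cdots h_\nu,\quad g_0:=1.
\]
Regard $y_\nu$ as a row vector, and let $\mathbf 1$ be the column vector with all entries $1$. Then $h_\nu D_\nu-D_{\nu-1}h_\nu=\mathbf 1y_\nu$. Define
\[
B_1:=g_r^{-1},\quad B_2:=g_rD_0,\quad I_\nu:=g_{\nu-1}\mathbf 1,\quad J_\nu:=y_\nu g_\nu^{-1}.
\]
By induction $\Theta_\nu=g_\nu D_\nu g_\nu^{-1}$. In particular $\Theta_r=B_2B_1$, which says that $\mu=0$. Moreover $c\neq0$, so we have a morphism $U'\to U^\circ$.

Put $\theta_\nu:=dg_\nu\,g_\nu^{-1}$. On $U'$ we have
\begin{align*}
\lambda&=-\tr(\Theta_r\theta_r)+\sum_{\nu=1}^r\tr\bigl((\Theta_\nu-\Theta_{\nu-1})\theta_{\nu-1}\bigr)
=-\sum_{\nu=1}^r\tr\bigl(\Theta_\nu(\theta_\nu-\theta_{\nu-1})\bigr)\\
&=-\sum_\nu\tr(D_\nu h_\nu^{-1}dh_\nu)
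=-\sum_{\nu,a}w_{\nu,a}\,d\log y_{\nu,a}-\sum_\nu\tr(D_\nu C_\nu^{-1}dC_\nu).
\end{align*}
The last sum involves only the variables $w$, so it does not affect the Pfaffian of $d\lambda$. This proves the formula for $\Omega$. Since $\dim U'=2rl$ and the pull-back of $\Omega$ vanishes nowhere, the morphism is \'etale.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
Let $\mathsf C$ be the Cartier operator on forms of top degree on $U^\circ$. For $q=p^s$ define
\[
\tau_q:k[U]\to k[U]^q,\qquad\tau_q(f):=\bigl(\mathsf C^s(f\Omega)/\Omega\bigr)^q.
\]
This map is $(SL(W),k[U]^q)$-linear. Give all matrix entries degree $1$. Then $\Omega$ has degree $2rl$, so $\tau_q$ lowers degrees by $2rl(q-1)$. Suppose that $f$ pulls back to a homogeneous polynomial in the $w_{\nu,a}$ of degree $rl(q-1)$. By Lemma \ref{lem:chart}, $\tau_q(f)$ is then the coefficient of $\prod w_{\nu,a}^{q-1}$ in this polynomial. We have $\delta_\nu=\prod_aw_{\nu,a}$ and $c=\pm\prod_{a,b}(w_{0,a}-w_{1,b})$. So, for $q>l$,
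\begin{equation}\label{eq:tau}
\tau_q\Bigl(c\,\delta_0^{\,q-1-l}\prod_{\nu=1}^{r-1}\delta_\nu^{\,q-1}\Bigr)=\pm1,\qquad
\tau_p\Bigl(\prod_{\nu=0}^{r-1}\delta_\nu^{\,p-1}\Bigr)=1.
\end{equation}
Since $k[U]_c$ is regular, the first equality proves strong $F$-regularity.

For $1\le\nu<r$, $\alpha\in\Hom(k^\nu,W)$ and $\beta\in\Hom(W,k^\nu)$, put
\[
\Delta_\nu(\alpha,\beta):=\det\begin{pmatrix}\Theta_0&-I\alpha\\ \beta J&\beta\alpha\end{pmatrix}\in k[U]_{2l}.
\]
This is an $SL(W)$-invariant section of $\cO(1)\boxtimes\cO(1)$ on $Gr(W,\nu)\times Gr(W^\vee,\nu)$, with values in $k[U]_{2l}$. At the standard inclusion and projection it takes the value $\delta_\nu$. On the full flag variety, the space of sections of the $(p-1)$-st power of the product of the Pl\"ucker bundles is $\St$. Therefore
\[
\eta:=(\delta_0\Delta_1\cdots\Delta_{r-1})^{p-1}\in\bigl(\St\otimes\St\otimes k[U]_{2rl(p-1)}\bigr)^{SL(W)}.
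\]
For degree reasons $(1\otimes\tau_p)(\eta)$ lies in $(\St\otimes\St)^{SL(W)}=\End(\St)^{SL(W)}=k\cdot\mathrm{id}$. It is not zero, because its value at the standard flags is $1$ by \eqref{eq:tau}. So a multiple of $\eta$ satisfies \eqref{eq:eta}.
\end{proof}

\section{The image of the contraction}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $k$ have any characteristic, and let $H$ be any ample divisor with $(K_X,H)<0$. Let $e\in K(X)$ satisfy $\rk e>0$, $\deg_{E_0}(e)=0$ and $\overline M_H(e)\ne\emptyset$.
\begin{enumerate}
\item The scheme-theoretic image of $\phi:\overline M_H(e)\to\overline M_H^{E_0}(\hat e)$ is $N(e)$. It is irreducible and normal.
\item Assume that $\rk e\ge2$. Consider the point of $N(e)$ given by
\[
E\oplus\bigoplus_x k_x[-1]\otimes V_x,
\]
where $E$ is a $\mu$-poly-stable bundle and $x$ runs over finitely many distinct points. The complete local ring of $N(e)$ at this point is isomorphic to the complete local ring at the origin of
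\begin{equation}\label{eq:model}
\Bigl(\Ext^1(E,E)\times\prod_xU(V_x,E|_x)\Bigr)\git\Aut(E).
\end{equation}
\item Assume that $\rk e\ge2$. Then $N(e)$ is Cohen--Macaulay. It has rational singularities if $\operatorname{char}k=0$, and it is strongly $F$-regular if $\operatorname{char}k>0$.
\end{enumerate}
\end{thm}

For the proof we fix a semi-simple object $\bigoplus_{i=0}^sL_i\otimes V_i$ of class $e$. Here the $L_i$ are distinct simple objects of $\cP$, $L_0=E_0$, and $d_i:=\dim V_i$ is positive for $i>0$. We allow $d_0=0$. Let $F:=\bigoplus_{i>0}\widehat{L_i}\otimes V_i$ be the corresponding poly-stable sheaf. If $F=0$, then $N(e)$ and \eqref{eq:model} are points, so we assume that $F\ne0$. Let $\cP_F\subset\cP$ be the Serre subcategory generated by $L_0,\dots,L_s$, and put $\cC_F:=\cC\cap\cP_F$.

\subsection{The quiver of a point}

Let $Q$ be the quiver with vertices $0,\dots,s$ and with $\dim\Ext^1(L_i,L_j)$ arrows from $i$ to $j$. There is no loop at $0$. We denote the vertex of $k_x[-1]$ by $x$. It carries two loops $b_1,b_2$, and it is joined to no other vertex of this kind. For each bundle $L_i$ there are $\rk L_i$ arrows $u_\alpha:i\to x$ and equally many arrows $v_\alpha:x\to i$. We compose paths from right to left. Put
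\[
\mu_x:=[b_1,b_2]+\sum_\alpha u_\alpha v_\alpha,\qquad A:=kQ/(\mu_x)_x,
\]
where $\alpha$ runs over all these pairs of arrows at $x$. The next lemma is analogous to the normal form for complete $2$-Calabi--Yau algebras (cf.\ \cite{VdB}).

\begin{lem}\label{lem:quiver}
$\cP_F$ is equivalent to the category of finite dimensional nilpotent $A$-modules.
\end{lem}

\begin{proof}
Let $\widehat{kQ}$ be the completed path algebra, with arrow ideal $\mathfrak r$. By Gabriel's description of length categories \cite{Ga}, $\cP_F$ is the category of finite dimensional nilpotent modules over $\widehat{kQ}/\mathfrak i$, for a closed ideal $\mathfrak i\subset\mathfrak r^2$. Minimal generators of $\mathfrak i$ are dual to the Yoneda groups $\Ext^2_{\cP_F}(L_i,L_j)$, and their quadratic parts are dual to the Yoneda product. Since $\cP_F$ is a Serre subcategory of a heart, these groups inject into $\Ext^2(L_i,L_j)$. By Lemma \ref{lem:P}, there is at most one relation $\rho_x$ at each vertex $x$, and there are no others.

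The Yoneda product on $\Ext^1(k_x,k_x)$ is the exterior product. For a bundle $L$, the pairing $\Hom(L,k_x)\otimes\Ext^2(k_x,L)\to\Ext^2(k_x,k_x)$ is perfect. So $\rho_x$ is present, and $\rho_x\equiv\mu_x\bmod\mathfrak r^3$ for a suitable choice of arrows.

Killing all vertices other than $x$ gives the algebra of the category of finite length sheaves at $x$. This is $\widehat\cO_{X,x}$, which is commutative of dimension $2$. Hence, for any choice of arrows, $\rho_x$ maps to zero in the commutative quotient $k[[b_1,b_2]]$ of $\widehat{kQ}$.

Suppose that $\rho_x\equiv\mu_x+h_x\bmod\mathfrak r^{m+1}$ for all $x$, with $h_x$ homogeneous of degree $m\ge3$. By the last remark, the part of $h_x$ involving only $b_1,b_2$ lies in the ideal generated by $[b_1,b_2]$. So, modulo terms $w\mu_xw'$, the element $h_x$ is a combination of cycles $wu_\alpha w'$ in which $w$ is a word in $b_1,b_2$. Such a cycle equals $u_\alpha w'w$ up to commutators with $b_1$ and $b_2$. We can therefore write
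\[
h_x=\sum_j c_jw_j\mu_xw_j'+[b_1,z_2]+[z_1,b_2]+\sum_\alpha u_\alpha t_\alpha,
\]
where $c_j\in k$ and $z_1,z_2,t_\alpha$ have degree $m-1$. Replace $\rho_x$ by $\rho_x-\sum c_jw_j\rho_xw'_j$, and take $b_1+z_1$, $b_2+z_2$, $v_\alpha+t_\alpha$ as new arrows. This can be done at all vertices $x$ at once, and it does not change $\mathfrak i$. Afterwards $\rho_x\equiv\mu_x\bmod\mathfrak r^{m+1}$. The process converges, and in the limit $\rho_x=\mu_x$.
\end{proof}

Let $Q'$ be obtained from $Q$ by deleting the vertex $0$ and adding one arrow for each path $i\to0\to j$. The $\mu_x$ make sense in $kQ'$, and we put $A':=kQ'/(\mu_x)_x$. For a representation $V'$ of $Q'$, the new arrows are the entries of a linear map
\[
\kappa:\bigoplus_{i\to0}V'_i\longrightarrow\bigoplus_{0\to j}V'_j,
\]
where the sums run over arrows of $Q$.

\begin{lem}\label{lem:perp}
$\cC_F$ is equivalent to the category of finite dimensional nilpotent $A'$-modules. Under this equivalence, $F$ is the zero representation on $(V_i)_{i>0}$, and the functor $\Hom(-,E_0)^\vee$ is $\coker\kappa$. Moreover $\sum_{0\to j}d_j=d_0+n$.
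\end{lem}

\begin{proof}
Let $V'$ be a nilpotent $A$-module. No relation starts at $0$. Hence $\Hom(E_0,V')$ and $\Ext^1(E_0,V')$ are the kernel and the cokernel of $V'_0\to\bigoplus_{0\to j}V'_j$. Applied to an object of dimension vector $(d_i)$, this gives the last formula. It also shows that $V'\in\cC_F$ exactly when this map is bijective. Using it to eliminate $V'_0$, we get the equivalence. Finally, $\Hom(V',E_0)$ is dual to the cokernel of $\bigoplus_{i\to0}V'_i\to V'_0$.
\end{proof}

\subsection{Comparison of local rings}

Let $\Gamma$ be a finitely generated $k$-algebra, $V$ a semi-simple module of finite dimension $N$, and $M$ a finitely presented right module. Let $\langle V\rangle$ be the category of finite dimensional modules whose composition factors occur in $V$. Let $\Rep_N(\Gamma)$ be the affine scheme of module structures on $k^N$. The orbit of $V$ is closed in it. We denote by $\cO(\Gamma,V,M)$ the local ring at $[V]$ of the reduced image of
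\[
\{V'\mid\dim M\otimes_\Gamma V'\ge n\}\subset\Rep_N(\Gamma)
\]
in $\Rep_N(\Gamma)\git GL_N$. We first show that the local ring of $N(e)$ is of this form, by the method of \'Alvarez-C\'onsul and King \cite{AK}.

\begin{lem}\label{lem:module}
There are a triple $(\Gamma,V,M)$ with $\cO_{N(e),[F]}\cong\cO(\Gamma,V,M)$ and an equivalence $\cC_F\to\langle V\rangle$ which takes $F$ to $V$ and $\Hom(-,E_0)^\vee$ to $M\otimes_\Gamma-$.
\end{lem}

\begin{proof}
Let $F'$ run over the stable summands of $F$. We have $\chi(E_0,F'(mH))=h(m)\rk F'$, where
\[
h(m):=\tfrac12\bigl(m^2(H^2)-m(K_X,H)\bigr)\rk E_0.
\]
We shall choose $0\ll m_1\ll m_2\ll m_3$, and we put $T_a:=E_0(-m_aH)$. In particular each $T_a$ generates $F'$, and $\Ext^{>0}(T_a,F')=0$.

\emph{Step 1.} We can choose $m_1$ so that
\begin{equation}\label{eq:LP}
\hom(T_1,G)<h(m_1)\rk G\qquad\text{for }0\ne G\subsetneq F'.
\end{equation}
This is clear if $\rk G=\rk F'$, so we may assume that $G$ is saturated. Those $G$ with $\deg_{E_0}(G)=0$ form a bounded family \cite[Lem.~1.7.9]{HL}. For them, \eqref{eq:LP} follows from $\chi(E_0,G)<0$ when $m_1$ is large.

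Suppose that $\deg_{E_0}(G)<0$. By the Mehta--Ramanathan theorem \cite[Thm.~7.2.1]{HL}, we may assume that $E_0\oplus F$ restricts to a semi-stable bundle on a smooth curve $C\in|m_1H|$. Let $g$ be its genus. Since $\Hom(E_0,G)=0$, we have $\hom(T_1,G)\le\hom(E_0|_C,G(m_1H)|_C)$. If $G_1$ is a semi-stable bundle on $C$ whose slope exceeds that of $E_0|_C$ by $\nu$, then
\[
\hom(E_0|_C,G_1)\le\max(\nu+1-g,\,g)\rk E_0\rk G_1.
\]
For $\nu>2g-2$ this follows from Riemann--Roch and Serre duality. Otherwise twist by an effective divisor so that $2g-2<\nu\le2g-1$. The Harder--Narasimhan factors of $G(m_1H)|_C\subset F'(m_1H)|_C$ have $\nu\le m_1^2(H^2)$, and the inequality is strict for at least one of them. As $m_1^2(H^2)+1-g=h(m_1)/\rk E_0>g$, we obtain \eqref{eq:LP}.

\emph{Step 2.} Let $S$ be a non-zero proper subspace of $\Hom(T_1,F')$, and let $G_S$ be the image of $S\otimes T_1\to F'$. By \eqref{eq:LP}, or trivially if $G_S=F'$, we have $\dim S<h(m_1)\rk G_S$. The images and kernels of these maps form bounded families. So for $m_a\gg m_1$, the image $S_a$ of $S\otimes\Hom(T_a,T_1)$ in $\Hom(T_a,F')$ has dimension $\chi(T_a,G_S)$, and
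\begin{equation}\label{eq:king}
\dim S/h(m_1)<\dim S_a/h(m_a)\qquad(a=2,3).
\end{equation}
For the whole space the image is $\Hom(T_a,F')$. Hence the Kronecker module $\Hom(T_1,F)\otimes\Hom(T_a,T_1)\to\Hom(T_a,F)$ is semi-stable. A semi-stable Kronecker module has a non-vanishing determinantal semi-invariant (\cite{DW}, \cite[sect.~6]{AK}). That is, there is a map $\sigma_a$ from a non-zero sum of copies of $T_a$ to a sum of copies of $T_1$ such that $\Hom(\sigma_a,F)$ is bijective.

\emph{Step 3.} Put $T:=T_1\oplus T_2\oplus T_3$ and $\Gamma_0:=\End(T)^{op}$. Let $\Phi:=\Hom(T,-)$, with left adjoint $\Psi:=T\otimes_{\Gamma_0}-$. Put $K_0:=F'$, and let $K_a$ be the kernel of the evaluation map
\[
P_a:=\Hom(T_a,K_{a-1})\otimes T_a\to K_{a-1}.
\]
For $m_1\ll m_2\ll m_3$ these three maps are surjective. They remain so after applying $\Hom(T_b,-)$. Indeed, for $b<a$ the target is zero, for $b=a$ the map is bijective, and for $b>a$ we use Serre vanishing. So $\Phi$ turns $P_3\to P_2\to P_1\to F'\to0$ into the beginning of a projective resolution, and $\Psi$ turns it back. Thus
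\[
\Psi\Phi(F')=F',\qquad\Tor_1^{\Gamma_0}(T,\Phi(F'))=0.
\]
By induction on the length, $\Phi$ and $\Psi$ are inverse equivalences between $\cC_F$ and the category of modules filtered by the $\Phi(F')$.

The same holds for families near $F$ and near $V:=\Phi(F)$. There $\Phi$ preserves flatness and commutes with base change, since $\Ext^{>0}(T,F)=0$. So does $\Psi$, by the vanishing of $\Tor_1$ and the local criterion of flatness. The unit and counit are isomorphisms at the given points, hence in neighbourhoods of them. So an open neighbourhood of $F$ in the stack of twisted semi-stable sheaves is isomorphic to an open neighbourhood of $V$ in the stack of $\Gamma_0$-modules. By adjunction,
\begin{equation}\label{eq:adj}
\Hom(\Psi(V'),E_0)^\vee=\Phi(E_0)^\vee\otimes_{\Gamma_0}V'.
\end{equation}

\emph{Step 4.} Let $\Gamma$ be the universal localization of $\Gamma_0$ at the maps of projective modules $\Phi(\sigma_2)$ and $\Phi(\sigma_3)$. It is finitely generated. Its modules are the $\Gamma_0$-modules on which $\sigma_2$ and $\sigma_3$ act bijectively. This condition is open and is preserved by extensions. A $\Gamma$-submodule of $\Phi(F')$ has dimension vector proportional to $(h(m_1),h(m_2),h(m_3))$. By \eqref{eq:king}, it is zero or the whole module. So $V$ is semi-simple over $\Gamma$, and $\cC_F\simeq\langle V\rangle$.

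Put $M:=\Phi(E_0)^\vee\otimes_{\Gamma_0}\Gamma$. The local ring of a good quotient at a closed orbit is the direct limit of the rings of invariant functions on the invariant open neighbourhoods of that orbit. So Step 3 identifies the local rings of $\overline M_H^{E_0}(\hat e)$ at $[F]$ and of $\Rep_N(\Gamma)\git GL_N$ at $[V]$. By \eqref{eq:adj}, the ideals of the two loci correspond.
\end{proof}

The next lemma takes the place of the slice theorem.

\begin{lem}\label{lem:slice}
Let $(\Gamma_a,V^a,M_a)$, $a=1,2$, be two triples. Suppose that a $k$-linear equivalence $\langle V^1\rangle\to\langle V^2\rangle$ preserves dimensions, takes $V^1$ to $V^2$, and takes $M_1\otimes_{\Gamma_1}-$ to $M_2\otimes_{\Gamma_2}-$. Then the rings $\cO(\Gamma_a,V^a,M_a)$ have isomorphic completions.
\end{lem}

\begin{proof}
An exact functor from $\langle V^a\rangle$ to finite dimensional vector spaces is pro-represented by a projective object. So it is determined by its dimensions on the simple objects, and the equivalence commutes with the forgetful functors. The endomorphism algebra of the forgetful functor is the completion of $\Gamma_a$ along the annihilator $\mathfrak j_a$ of $V^a$. We may therefore identify both completions with one algebra $\widehat\Gamma$, and both $V^a$ with one $\widehat\Gamma$-module $k^N$.

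Put $S_a:=k[\Rep_N(\Gamma_a)]$ and $R_a:=S_a^{GL_N}$. Let $(\widehat R_a,\mathfrak m_a)$ be the completion of $R_a$ at $[V^a]$, and put
\[
\widehat S_a:=S_a\otimes_{R_a}\widehat R_a,\qquad\Lambda_a:=\Mat_N(\widehat S_a)^{GL_N}.
\]
Invariants commute with flat base change. So $\widehat S_a^{GL_N}=\widehat R_a$, and $\Lambda_a$ is a finite $\widehat R_a$-module. If an element of $\Lambda_a$ vanishes at the point $V^a$, its characteristic polynomial is $t^N$ modulo $\mathfrak m_a$. By Cayley--Hamilton, the ideal of such elements is nil in the finite dimensional algebra $\Lambda_a/\mathfrak m_a\Lambda_a$, hence nilpotent there. It contains the image of $\mathfrak j_a$. So the universal representation extends to a continuous homomorphism $\varrho_a:\widehat\Gamma\to\Lambda_a$.

Restricting $\varrho_1$ to $\Gamma_2$ gives an equivariant homomorphism $S_2\to\widehat S_1$ which respects the base points. It extends to $f:\widehat S_2\to\widehat S_1$. We have $f\varrho_2=\varrho_1$ on $\Gamma_2$, and by continuity on $\widehat\Gamma$. In the same way we get $f':\widehat S_1\to\widehat S_2$ with $f'\varrho_1=\varrho_2$. Then $ff'$ fixes the entries of $\varrho_1(\Gamma_1)$. So it is the identity on $S_1$, and by continuity on $\widehat R_1$. Thus $ff'=1$, and likewise $f'f=1$. We identify the two sides and write $\widehat S,\widehat R,\mathfrak m,\Lambda$.

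The left modules $\Lambda/\mathfrak m^t\Lambda$ belong to $\langle V^a\rangle$. Passing to the limit over $t$, we get $M_1\otimes_{\Gamma_1}\Lambda\cong M_2\otimes_{\Gamma_2}\Lambda$ as right $\Lambda$-modules. Hence $M_1\otimes_{\Gamma_1}\widehat S^{N}\cong M_2\otimes_{\Gamma_2}\widehat S^{N}$ as $\widehat S$-modules. Let $\mathfrak d_a\subset S_a$ be the ideal of $\{\dim M_a\otimes V'\ge n\}$. We have shown that $\mathfrak d_1\widehat S$ and $\mathfrak d_2\widehat S$ have the same radical. By flatness, $\mathfrak d_a\widehat S\cap\widehat R=(\mathfrak d_a\cap R_a)\widehat R$. This ideal is radical, since $R_a$ is excellent. So it does not depend on $a$, which is the assertion.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:points} and Proposition \ref{prop:irr}, $N(e)$ is the image of the irreducible stack $\Mss$. The semi-stable sheaves form a dense open substack. Since $\overline M_H(e)$ is projective and reduced, its scheme-theoretic image is $N(e)$.

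Put $\mathbf G:=\prod_{i\ge0}GL(V_i)$ and $\mathbf G':=\prod_{i>0}GL(V_i)$. Let $\mathbf Z\subset\Rep(Q)$ and $\mathbf Z'\subset\Rep(Q')$ be the schemes of representations of $A$ on $(V_i)_{i\ge0}$ and of $A'$ on $(V_i)_{i>0}$. By Lemma \ref{lem:perp}, the condition $\dim\coker\kappa\ge n$ defines the closed subset
\[
\mathbf D:=\{\rk\kappa\le d_0\}\subset\mathbf Z'.
\]
Replace $A'$ by a Morita equivalent algebra whose simple modules at the vertices have the same dimensions as the corresponding simple $\Gamma$-modules of Lemma \ref{lem:module}. This does not change the stack of modules. Lemmas \ref{lem:perp}, \ref{lem:module} and \ref{lem:slice} then show that $\widehat\cO_{N(e),[F]}$ is the completion at the origin of
\[
R:=\im\bigl(k[\mathbf Z']^{\mathbf G'}\to k[\mathbf D]\bigr).
\]

A linear map factors through $V_0$ exactly when its rank is at most $d_0$. So the natural morphism $\mathbf Z\to\mathbf Z'$ has image $\mathbf D$, and $R\subset k[\mathbf Z_{red}]^{\mathbf G}$. Every oriented cycle of $Q$ passes through a vertex other than $0$, and the non-leading coefficients of its characteristic polynomial do not depend on the starting vertex, apart from zeros. By Donkin's theorem, $R$ therefore contains the image of $k[\Rep(Q)]^{\mathbf G}$.

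Assume that $\rk e\ge2$. Let $E:=\bigoplus L_i\otimes V_i$, the sum being over the bundles $L_i$. The shape of the relations gives
\[
\mathbf Z=\Ext^1(E,E)\times\prod_xZ(V_x,E|_x),\qquad E|_x\cong\bigoplus V_i^{\oplus\rk L_i}.
\]
By Lemma \ref{lem:Z}, $\mathbf Z$ is reduced, and $(\mu_x):\Rep(Q)\to\prod_x\End(V_x)$ is flat. Lemma \ref{lem:bar} with $M=k$ shows that the ideal of $\mathbf Z$ is good. So $k[\Rep(Q)]^{\mathbf G}\to k[\mathbf Z]^{\mathbf G}$ is surjective, and $R=k[\mathbf Z]^{\mathbf G}$. This proves (2). As $\mathbf Z$ is normal, so is $N(e)$.

For (3), write $R=\tilde R^{\Aut(E)}$, where
\[
\tilde R:=k[\Ext^1(E,E)]\otimes\bigotimes_xk[U(V_x,E|_x)].
\]
In characteristic $0$ the ring $\tilde R$ has rational singularities, and so has $R$ by Boutot's theorem \cite{B}. In characteristic $p$, let $G$ be the derived group of $\Aut(E)$. By Proposition \ref{prop:split} and Lemma \ref{lem:pure}, $\tilde R$ is strongly $F$-regular and $G$-$F$-pure. By Lemma \ref{lem:inv}, $\tilde R^G$ is strongly $F$-regular. The ring $R$ is the ring of invariants of a torus in $\tilde R^G$, hence a direct summand, so it is strongly $F$-regular too. Both properties depend only on the complete local rings, and both imply the Cohen--Macaulay property.

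It remains to prove normality for $\rk e=1$. Now $E$ is a line bundle and $\Ext^1(E,E)=0$. At each vertex $x$ the commutator $[B_1,B_2]=-IJ$ has rank at most $1$, so $B_1$ and $B_2$ can be made simultaneously triangular \cite{Gu}. Then $JwI=-\tr(w[B_1,B_2])=0$ for every word $w$ in $B_1,B_2$. So every closed orbit in $\mathbf Z$ has a representative with $I=J=0$ and $B_1,B_2$ diagonal. Restriction to these points embeds $R$ in $\bigotimes_xk[S^{\dim V_x}\mathbb A^2]$. The latter ring is generated by the elementary symmetric functions of monomials \cite{V}. These are coefficients of characteristic polynomials of cycles, so they lie in $R$. Thus $R$ is the whole ring, which is normal.
\end{proof}

\begin{cor}
Assume that there is a $\mu$-stable bundle of class $e$. Then $\phi:\overline M_H(e)\to N(e)$ is birational and $\phi_*\cO=\cO_{N(e)}$. In particular the scheme $N(e)$ does not depend on the choice of $E_0$.
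\end{cor}

\begin{proof}
We may assume that $e\neq e_0$. By Lemma \ref{lem:points}, the locus of $\mu$-stable bundles is the preimage of its image, which is therefore open in $N(e)$. This image consists of twisted stable sheaves $F$ with $\hom(F,E_0)=n$. As in \cite{Y}, the rule $F\mapsto\ker(F\to\Hom(F,E_0)^\vee\otimes E_0)$ defines an inverse morphism on it. By normality, $\phi_*\cO=\cO_{N(e)}$. The fibres of $\phi$ do not depend on $E_0$, again by Lemma \ref{lem:points}.
\end{proof}

\section{The case where $(K_X,H)=0$}\label{sect:zero}

\begin{prop}
In every characteristic there are a rational surface $X$, an ample divisor $H$ with $(K_X,H)=0$, and a class $e$ of rank $3$ and degree $0$ with the following property. For $E_0=\cO_X$, the morphism $\phi:\overline M_H(e)\to\overline M_H(\hat e)$ is defined, and its image, with the reduced structure, is not normal.
\end{prop}

\begin{proof}
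Let $X\subset\mathbb P^2\times\mathbb P^1$ be the blow-up of the $16$ points in which two plane quartics meet transversally. Let $\ell$ be the class of a line and $C_i$ the exceptional curves. The restriction $H=16\ell-3\sum C_i$ of $\cO(4,3)$ is ample. We have $(K_X,H)=0$ and $(K_X^2)=-7$. For an integer $t$, put
\[
L_1:=\cO_X(C_3-C_1+t(C_5-C_6)),\quad L_2:=\cO_X(C_2-C_4+t(C_5-C_6)),
\]
and $L_3:=L_1(K_X)$. All three have degree $0$ and Euler characteristic $-t^2$. So $E_*:=L_1\oplus L_2\oplus L_3$ is semi-stable. Let $e$ be its class. By Riemann--Roch,
\[
\chi(L_1,L_2)=\chi(L_2,L_1)=\chi(L_2,L_3)=-1,\quad\chi(L_3,L_2)=-8,\quad\chi(L_1,L_3)=1.
\]

The category $\cP$ and its simple objects are as in Lemma \ref{lem:P}; only the vanishing of $\Ext^2$ is lost. By boundedness, only finitely many line bundles are composition factors of $\mu$-semi-stable sheaves of class $e$. Changing $t$ translates this finite set by a multiple of $C_5-C_6$. Choose $t$ so that it does not contain $K_X$. Then $H^2(E)=0$ for every semi-stable $E$ of class $e$. As in Lemma \ref{lem:C}, $\widehat E$ is a sheaf without cohomology which fits in \eqref{eq:hat}. Its subsheaves of degree $0$ have $H^0=H^2=0$, so it is semi-stable. Thus $\phi$ is defined. The point $\phi(E)$ determines the composition factors of $E$ other than $\cO_X$.

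Since $\chi(L_1,e)=1$, Serre duality shows that every semi-stable $E$ of class $e$ satisfies $\Hom(L_1,E)\ne0$ or $\Hom(E,L_3)\ne0$. Let $N_1$ and $N_3$ be the images of these two closed substacks. They are closed, and $\im\phi=N_1\cup N_3$. At every point of $N_i$, the bundle $L_i$ is a composition factor.

A non-trivial line bundle of degree $0$ has no sections. Hence $L_1\oplus L_2$ and $L_2\oplus L_3$ have no self-$\Ext^2$, and they are unobstructed. Deform $L_1\oplus L_2$ over a smooth curve, in a direction whose components in $\Ext^1(L_1,L_2)$ and $\Ext^1(L_2,L_1)$ are both non-zero. Neither the inclusion of $L_1$ nor the projection to $L_1$ extends to first order. So a general member $G$ has $\Hom(L_1,G)=\Hom(G,L_1)=0$. As $G$ has rank $2$, it does not have $L_1$ as a composition factor. Hence $\phi(G\oplus L_3)\notin N_1$. In the same way, $L_2\oplus L_3$ has a deformation $G'$ with $\phi(L_1\oplus G')\notin N_3$.

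Thus no neighbourhood of $\phi(E_*)$ in $N_1\cup N_3$ is contained in $N_1$ or in $N_3$. So at least two irreducible components of $\im\phi$ pass through $\phi(E_*)$, and $\im\phi$ is not normal.
\end{proof}

\begin{thebibliography}{VdB}

\bibitem[AL]{AL} J. Adriaenssens, L. Le Bruyn, \emph{Local quivers and stable representations}, arXiv:math/0010251.

\bibitem[AK]{AK} L. \'Alvarez-C\'onsul, A. King, \emph{A functorial construction of moduli of sheaves}, Invent. Math. 168 (2007), 613--666.

\bibitem[B]{B} J.-F. Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. 88 (1987), 65--68.

\bibitem[CB]{CB} W. Crawley-Boevey, \emph{Normality of Marsden--Weinstein reductions for representations of quivers}, Math. Ann. 325 (2003), 55--79.

\bibitem[DW]{DW} H. Derksen, J. Weyman, \emph{Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients}, J. Amer. Math. Soc. 13 (2000), 467--479.

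\bibitem[D]{D} S. Donkin, \emph{Polynomial invariants of representations of quivers}, Comment. Math. Helv. 69 (1994), 137--141.

\bibitem[ES]{ES} G. Ellingsrud, S. A. Str\o mme, \emph{Towards the Chow ring of the Hilbert scheme of $\mathbb P^2$}, J. Reine Angew. Math. 441 (1993), 33--44.

\bibitem[Ga]{Ga} P. Gabriel, \emph{Indecomposable representations II}, Symposia Math. XI (1973), 81--104.

\bibitem[Gu]{Gu} R. Guralnick, \emph{A note on pairs of matrices with rank one commutator}, Linear and Multilinear Algebra 8 (1979), 97--99.

\bibitem[H1]{H1} M. Hashimoto, \emph{Good filtrations of symmetric algebras and strong $F$-regularity of invariant subrings}, Math. Z. 236 (2001), 605--623.

\bibitem[H2]{H2} M. Hashimoto, \emph{Good filtrations and strong $F$-regularity of the ring of $U_P$-invariants}, arXiv:1010.1606.

\bibitem[HH]{HH} M. Hochster, C. Huneke, \emph{Tight closure and strong $F$-regularity}, M\'em. Soc. Math. France 38 (1989), 119--133.

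\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[J]{J} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[KLS]{KLS} D. Kaledin, M. Lehn, C. Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. 164 (2006), 591--614.

\bibitem[La]{La} A. Langer, \emph{Semistable modules over Lie algebroids in positive characteristic}, Doc. Math. 19 (2014), 509--540.

\bibitem[Li]{Li} J. Li, \emph{Algebraic geometric interpretation of Donaldson's polynomial invariants}, J. Differential Geom. 37 (1993), 417--466.

\bibitem[Ma]{Ma} M. Maruyama, \emph{On a compactification of a moduli space of stable vector bundles on a rational surface}, in: Algebraic geometry and commutative algebra, Vol.~I, Kinokuniya, 1988, 233--260.

\bibitem[MW]{MW} K. Matsuki, R. Wentworth, \emph{Mumford--Thaddeus principle on the moduli space of vector bundles on an algebraic surface}, Internat. J. Math. 8 (1997), 97--148.

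\bibitem[N]{N} H. Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, Amer. Math. Soc., 1999.

\bibitem[NT]{NT} H. Nakajima, Y. Takayama, \emph{Cherkis bow varieties and Coulomb branches of quiver gauge theories of affine type $A$}, Selecta Math. 23 (2017), 2553--2633.

\bibitem[P]{P} J. Peng, \emph{Leafrians, Frobenius splittings, and moduli spaces over Poisson surfaces}, arXiv:2610.31619.

\bibitem[S]{S} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES 79 (1994), 47--129.

\bibitem[Ta]{Ta} T. Tajakka, \emph{Uhlenbeck compactification as a Bridgeland moduli space}, arXiv:2007.12237.

\bibitem[To]{To} Y. Toda, \emph{Moduli stacks of semistable sheaves and representations of Ext-quivers}, arXiv:1710.01841.

\bibitem[V]{V} F. Vaccarino, \emph{The ring of multisymmetric functions}, Ann. Inst. Fourier 55 (2005), 717--731.

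\bibitem[VdB]{VdB} M. Van den Bergh, \emph{Calabi--Yau algebras and superpotentials}, Selecta Math. 21 (2015), 555--603.

\bibitem[Wa]{Wa} C. Walter, \emph{Irreducibility of moduli spaces of vector bundles on birationally ruled surfaces}, arXiv:alg-geom/9311005.

\bibitem[We]{We} B. Webster, \emph{Coherent sheaves and quantum Coulomb branches I: tilting bundles from integrable systems}, arXiv:1905.04623.

\bibitem[Y]{Y} K. Yoshioka, \emph{A note on moduli of vector bundles on rational surfaces}, arXiv:math/0106042.

\bibitem[Z]{Z} X. Zhu, \emph{Coherent sheaves on the stack of Langlands parameters}, arXiv:2008.02998.

\end{thebibliography}

\end{document}
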